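# The Lipschitz saturation of an arbitrary toric singularity, and the bi-Lipschitz classification of toric surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Lipschitz saturation of every complex toric singularity is toric, and we give a formula for its semigroup and a bound on its generators. Earlier results assume that the normalization is smooth. We then show that two toric surface germs are outer bi-Lipschitz homeomorphic if and only if their Lipschitz saturations are isomorphic. In every dimension, the saturated semigroup classifies toric germs up to bi-Lipschitz homeomorphisms that preserve the orbits of the compact torus. This last restriction cannot be dropped in any dimension at least three.

## 1. Introduction

Let $M\cong\mathbb Z^d$ be a lattice with dual $N$. Let $A\subset M\setminus\{0\}$ be a finite set that generates $M$ and spans a strongly convex cone $\sigma^\vee$. Let $\sigma\subset N_{\mathbb R}$ be the dual cone, with interior $\sigma^\circ$. Put
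$$\Gamma=\mathbb NA,\qquad X=X_\Gamma=\operatorname{Hom}(\Gamma,(\mathbb C,\cdot))\subset\mathbb C^A .$$
The germ $(X,0)$ is a *toric singularity*. It need not be normal.

The torus $T=\operatorname{Hom}(M,\mathbb C^*)$ is open and dense in $X$. Its points are written uniquely as $\tau e^{-w}$, with $w\in N_{\mathbb R}$ and $\tau\in K=\operatorname{Hom}(M,S^1)$. All metric notions refer to the outer metric given by $\|x\|=\max_{a\in A}|x^a|$, for which $K$ acts by isometries. Primes denote the same objects for a second toric singularity.

The *Lipschitz saturation* $\mathcal O^s_{X,0}$ of Pham and Teissier [PT] consists of the elements of the normalization of $\mathcal O_{X,0}$ that are Lipschitz near $0$. By density, it suffices to test this on $T$. The corresponding map $(X^s,0)\to(X,0)$ is a bi-Lipschitz homeomorphism.

### Previous results

* Duarte and Giles Flores [DG, Theorem 3.2] proved that $X^s$ is toric **if the normalization of $X$ is smooth**. They expected this to hold in general, and asked for an operation on semigroups that computes $X^s$.
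* Bernard, Chávez-Martínez and Giles Flores [BCG, Theorem 3.7] described the semigroup of $X^s$ by Newton polyhedra and lattice conditions, and deduced a finite algorithm, **again for smooth normalization**.
* For curves, $X^s$ is a complete bi-Lipschitz invariant [PT, F, NP]. This fails in dimension three [BFSV].
* Complex surface germs have been classified for the *inner* metric [BNP, Ch]. I know of no earlier classification of non-normal toric surfaces for the outer metric.

### New results

For $w\in\sigma$ and $r\in\mathbb R$, define
$$L_w(r)=\mathbb Z\{a\in A: w(a)\le r\},\qquad 
\Gamma^s=\{m\in M:\ m\in L_w(w(m))\text{ for all }w\in\sigma\}.$$

**Theorem A.** *Let $(X,0)$ be any toric singularity.*

1. *$\Gamma^s$ is a finitely generated semigroup and $\mathcal O^s_{X,0}=\mathbb C\{\Gamma^s\}$. Thus $(X^s,0)=(X_{\Gamma^s},0)$ is toric.*
2. *An element $m\in M$ lies in $\Gamma^s$ if and only if, for every $B\subset A$, either $m\in\mathbb Z(A\setminus B)$ or $m\in\operatorname{conv}(B)+\sigma^\vee$.*
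3. *For $a\in A$ let $k_a=1+\max \rho(b)/\rho(a)$, the maximum being over $b\in A$ and the ray generators $\rho$ of $\sigma$ with $\rho(a)>0$. Then $\Gamma^s$ is generated by its elements in $\{\sum_a\lambda_aa:0\le\lambda_a<k_a\}$.*

Parts 2 and 3 give a finite algorithm. So Theorem A settles both problems of [DG] with no hypothesis on the normalization.

Call $r$ a *jump* of $w\in\sigma^\circ$ if $L_w(r)\ne L_w(s)$ for all $s<r$. Call $w$ *generic* if it is injective on $M$. Each jump of a generic $w$ equals $w(b)$ for a unique $b\in A$. Let $E_w$ be the set of these $b$, and let $E\subset A$ be the union of the $E_w$ over all generic $w\in\sigma^\circ$. For $d=1$, the set $E$ consists of the classical characteristic exponents.

**Theorem B.** *For toric singularities of any dimension, the following are equivalent.*

* *(a) $\Gamma^s\cong\Gamma'^s$.*
* *(b) Some isomorphism $M'\to M$ maps $E'$ onto $E$.*
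* *(c) Some bi-Lipschitz homeomorphism $(X,0)\to(X',0)$ maps each $K$-orbit onto a $K'$-orbit.*

**Theorem C.** *For toric surfaces, (a)–(c) are also equivalent to each of the following.*

* *(d) $(X^s,0)$ and $(X'^s,0)$ are analytically isomorphic.*
* *(e) $(X,0)$ and $(X',0)$ are bi-Lipschitz homeomorphic.*

The homeomorphisms are not assumed to be subanalytic or to preserve orientation.

The dimension in Theorem C is optimal, by the construction of [BFSV]. The cones over $\mathbb P^1\times\mathbb P^1$ embedded by $\mathcal O(1,1)$ and by $\mathcal O(1,2)$ both have link diffeomorphic to $S^2\times S^3$, so they are bi-Lipschitz homeomorphic. They are normal and toric, of multiplicities $2$ and $4$. Their products with $\mathbb C^{d-3}$ therefore satisfy (e) but none of (a)–(d).

## 2. Proof of Theorem A

We use the following standard facts [DG, Lemmas 2.2 and 2.3]. The local ring of $X_\Gamma$ at $0$ is the ring $\mathbb C\{\Gamma\}$ of convergent series with exponents in $\Gamma$, and its normalization is $\mathbb C\{\sigma^\vee\cap M\}$.

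Since $L_w(r)=0$ for $r<0$, we have $\Gamma^s\subset\sigma^\vee$. Since $L_w(r)$ increases with $r$, it follows that $\Gamma^s$ is a semigroup. It clearly contains $A$.

In the definition of $\Gamma^s$ it suffices to test a dense set of $w\in\sigma$. Indeed, if $u$ is close enough to $w$, then $u(a)\le u(m)$ implies $w(a)\le w(m)$ for all $a\in A$.

For $m\in M$, fix $c_m\ge1$ such that whenever $B\subset A$ and $m\in\mathbb ZB$, we can write
$$m=\sum_{a\in B}n_aa,\qquad n_a\in\mathbb Z,\qquad \sum|n_a|\le c_m. \tag{1}$$

**Lemma 1.** *The monomial $x^m$ is Lipschitz on $T$ near $0$ if and only if $m\in\Gamma^s$.*

The first half of the proof is a pointwise form of Campillo's criterion (see [BCG, §1]). The second half uses test arcs as in [BCG, §2].

*Proof.* Let $m\in\Gamma^s$. Take $x,y\in T$ of norm at most $1$ with $|x^m|\ge|y^m|$, and put $\varepsilon=\|x-y\|/|x^m|$. We claim that
$$|x^m-y^m|\le4c_m\|x-y\|.$$
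If $\varepsilon\ge1/(2c_m)$, this follows from $|x^m-y^m|\le2|x^m|$.

Otherwise, apply the definition of $\Gamma^s$ to $w=-\log|x|\in\sigma$. It gives (1) with $B=\{a:|x^a|\ge|x^m|\}$. For $a\in B$ we have $|y^a/x^a-1|\le\varepsilon<1/2$, so $|\log(y^a/x^a)|\le2\varepsilon$. Hence $y^m/x^m=e^z$ with $|z|\le2c_m\varepsilon<1$. The bound $|e^z-1|\le2|z|$ proves the claim.

Now let $m\notin\Gamma^s$. Choose $w\in\sigma^\circ$ with $m\notin L_w(w(m))$. There is $\tau\in K$ that is trivial on this subgroup and has $\tau^m\ne1$. For $x=e^{-sw}$ and $s\to\infty$,
$$|x^m-(\tau x)^m|=|1-\tau^m|e^{-sw(m)},\qquad \|x-\tau x\|=o(e^{-sw(m)}).$$
So $x^m$ is not Lipschitz. ∎

**Part 3.** Let $m=\sum\lambda_bb\in\Gamma^s$ with all $\lambda_b\ge0$, and suppose that $\lambda_a\ge k_a$ for some $a$. We show that $m-a\in\Gamma^s$.

Write a given $w\in\sigma$ as $w_1+w_2$, where $w_1$ is a nonnegative combination of the $\rho$ with $\rho(a)=0$, and $w_2$ of those with $\rho(a)>0$. For the latter, $\rho(m-a)\ge(k_a-1)\rho(a)\ge\rho(b)$ for all $b\in A$. Therefore $w_1(b)\le w_1(m)$ implies $w(b)\le w(m-a)$. This gives
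$$L_{w_1}(w_1(m))\subset L_w(w(m-a)).$$
The left side contains $m$ and $a$, so the right side contains $m-a$.

Repeated subtraction now brings $m$ into the stated bounded set. That set contains $A$, because $k_a\ge2$. This proves part 3 and finite generation.

**Part 1.** An element of $\mathbb C\{\Gamma^s\}$ is a holomorphic function of finitely many Lipschitz monomials, so it is Lipschitz.

Conversely, let $f=\sum f_mx^m\in\mathbb C\{\sigma^\vee\cap M\}$ be Lipschitz on $T\cap\{\|x\|<\varepsilon\}$. Integration against Haar measure gives
$$f_mx^m=\int_K\tau^{-m}f(\tau x)\,d\tau .$$
Since $K$ acts by isometries, the right side is Lipschitz. By Lemma 1, $f_m=0$ unless $m\in\Gamma^s$.

**Part 2.** By separation, $m\notin\operatorname{conv}(B)+\sigma^\vee$ if and only if some $w\in\sigma$ satisfies $w(m)<w(b)$ for all $b\in B$. For such a $w$ we have $L_w(w(m))\subset\mathbb Z(A\setminus B)$. This proves necessity. For sufficiency, given $w$, take $B=\{a:w(a)>w(m)\}$. ∎

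**Example.** The surface $z^5=x^3y^3$ has $A=\{(1,0),(0,1),(\frac35,\frac35)\}$. Its normalization is the singular surface $xy=s^5$, with $z=s^3$. The missing monomials are $x^is^j$ and $y^is^j$ with $j\in\{1,2,4,7\}$. The weights $(0,1)$ and $(1,0)$ exclude $j=1,2,4$ from the saturation. The exponent of $s^7$ dominates all of $A$ coordinatewise. Hence $\mathcal O^s_{X,0}=\mathbb C\{x,y,s^3,s^7\}$.

## 3. Characteristic exponents

**Lemma 2.** *The set $E$ depends only on $\Gamma^s$, and $(\mathbb NE)^s=\Gamma^s$.*

*Proof.* The semigroup $\Gamma^s$ determines $\sigma$, and $L_w(r)=\mathbb Z\{m\in\Gamma^s:w(m)\le r\}$. So it determines all jumps, and hence $E$.

For generic $w$ we have $L_w(r)=\mathbb Z\{b\in E_w:w(b)\le r\}$. In particular, $E_w$ generates $M$.

The set $E$ meets every extremal ray of $\sigma^\vee$. To see this, take a generic $w$ close to an element of $\sigma$ that cuts out the ray. The element of $A$ minimizing $w$ lies on the ray and in $E_w$.

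Thus $A$ and $E$ span the same cone and define the same filtrations for a dense set of $w$. ∎

Lemma 2 gives (a)⇔(b). Theorem A gives (a)⇒(c) and (a)⇒(d)⇒(e), because $X_{\Gamma^s}\to X$ is $K$-equivariant and bi-Lipschitz near $0$. It remains to prove (c)⇒(a), and (e)⇒(a) for $d=2$. Both proofs use the next lemma.

Let $r_i(w)$ be the least $r$ with $\operatorname{rank}L_w(r)\ge i$. A greedy choice gives linearly independent $a_1,\dots,a_d\in A$ with $w(a_i)=r_i(w)$.

Let $\mathcal G_0$ be the finite set of linear maps $G:N_{\mathbb R}\to N'_{\mathbb R}$ whose transpose $G^*$ sends some basis of $M'_{\mathbb R}$ contained in $A'$ to a basis of $M_{\mathbb R}$ contained in $A$.

**Lemma 3.** *Let $\varphi:\sigma^\circ\to\sigma'^\circ$ be a homeomorphism. Suppose that $w$ and $\varphi(w)$ always have the same jumps, and that $r'_i\circ\varphi=r_i$ for all $i$.*

1. *There is a finite set $\mathcal G$ of lattice isomorphisms $N\to N'$ such that $\varphi(w)\in\{Gw:G\in\mathcal G\}$ for all $w$.*
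2. *If $\varphi$ is affine, then $\Gamma^s\cong\Gamma'^s$.*

*Proof.* Comparing greedy bases gives $\varphi(w)=G_ww$ for some $G_w\in\mathcal G_0$. Let $w$ be generic. Then $G_ww$ is generic as well.

If $b\in E_w$ and $b'\in E'_{\varphi(w)}$ give the same jump, then $w(b)=w(G_w^*b')$, so $b=G_w^*b'$. Thus $G_w^*E'_{\varphi(w)}=E_w$. These sets generate the lattices, so $G_w$ is a lattice isomorphism. Part 1 follows by density and continuity.

If $\varphi$ is affine, it equals a single $G\in\mathcal G$. Two rational linear maps that agree at a generic $w$ are equal, so $G_w=G$ for all generic $w$. Hence $G^*E'=E$, and Lemma 2 applies. ∎

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$ for the rest of the paper.

## 4. Proof of Theorem B

### 4.1. From the metric to the filtrations

For $m\neq0$ put
$$\nu_w(m)=\min_{B\subset A,\ m\in\mathbb ZB}\ \max_{a\in B}w(a).$$
This is continuous and positively homogeneous in $w\in N_{\mathbb R}$. For $w\in\sigma$, we have $\nu_w(m)\le r$ if and only if $m\in L_w(r)$.

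For $w\in\sigma^\circ$, give $K$ the metric $d_w$ of the orbit $Ke^{-w}$. Let $\lambda_w(m)$ be the infimum of the Lipschitz constants of the maps $(K,d_w)\to S^1$ homotopic to $\tau\mapsto\tau^m$.

**Lemma 4.** $\frac12e^{\nu_w(m)}\le\lambda_w(m)\le c_me^{\nu_w(m)}$.

*Proof.* Put $\nu=\nu_w(m)$. Using (1) with $B=\{a:w(a)\le\nu\}$ gives
$$|\tau^m-1|\le\sum|n_a||\tau^a-1|\le c_me^\nu d_w(\tau,1).$$
This is the upper bound.

Next, $m\notin\mathbb Z\{a:w(a)<\nu\}$. Choose $\tau\in K$ trivial on this group with $\tau^m\ne1$. After replacing $\tau$ by a power, we have $|\tau^m-1|\ge1$.

Any map in the given homotopy class has the form $f(y)=y^me^{iu(y)}$ with $u:K\to\mathbb R$ continuous. The function $u(\tau y)-u(y)$ has mean zero, so it vanishes at some $y$. There $|f(\tau y)-f(y)|\ge1$, while $d_w(\tau y,y)\le2e^{-\nu}$. ∎

**Proposition 5.** *If (c) holds, there are an identification $M=M'$ and a homeomorphism $\varphi:\sigma^\circ\to\sigma'^\circ$ such that*
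$$L'_{\varphi(w)}(r)=L_w(r)\quad\text{for all }w,r. \tag{2}$$

*Proof.* Let $h$ be as in (c). Then $d=d'$. The $K$-orbits of dimension $d$ are exactly those in $T$. So on a convex set $\Omega=\{w:\min_Aw>R\}$, with $R$ large, we can write
$$h(\tau e^{-w})=h_w(\tau)e^{-H(w)}.$$
Here $H$ is continuous, and the $h_w:K\to K'$ are mutually homotopic homeomorphisms. Identify $M'=H^1(K',\mathbb Z)$ with $M=H^1(K,\mathbb Z)$ through them.

The $h_w$ are uniformly bi-Lipschitz from $d_w$ to $d'_{H(w)}$. By Lemma 4,
$$|\nu'_{H(w)}(m)-\nu_w(m)|\le C_m\qquad(w\in\Omega). \tag{3}$$

The number $r_i(w)$ is the minimum of $\max_j\nu_w(m_j)$ over independent $m_1,\dots,m_i\in A\cup A'$, and likewise for $r_i'$. So $r'_i(H(w))-r_i(w)$ is bounded. Comparing greedy bases, $H(w)$ lies within a bounded distance of $\{Gw:G\in\mathcal G_0\}$.

The image under $H$ of a segment $[u,w]\subset\Omega$ is therefore a connected set covered by $|\mathcal G_0|$ sets of diameter $O(|u-w|+1)$. Hence
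$$|H(u)-H(w)|\le C(|u-w|+1). \tag{4}$$

Put $\varphi(w)=\lim_\omega H(kw)/k$ for $w\in\sigma^\circ$. This map is Lipschitz by (4). Its values lie in $\sigma'^\circ$ because $\min_{A'}\varphi(w)=\min_Aw>0$. It satisfies (2) by (3).

The same construction applies to $h^{-1}$. The resulting map is inverse to $\varphi$, by (4) and its analogue for $H^{-1}$. ∎

### 4.2. Rigidity

**Lemma 6.** *Let $P,P'\subset\mathbb R^n$, $n\ge2$, be $n$-dimensional convex polyhedra containing no line. Let $f:\partial P\to\partial P'$ be a homeomorphism that maps each proper face affinely onto a parallel face. Suppose that $f$ acts on the direction of each edge by a sign $\pm1$.*

*Then $f$ extends uniquely to an affine map, which sends $P$ onto $P'$. Its linear part is an involution having the edge directions as eigenvectors.*

*Proof.* Let $F$ be a facet. The edges meeting $F$ in a single vertex all point to one side of $F$. Their images all point to one side of the parallel facet $f(F)$. So these edges have a common sign.

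Fix a vertex $v$, and let $W_\pm$ be the span of the edges of sign $\pm$ at $v$. By the previous paragraph, the direction space of each facet through $v$ contains $W_+$ or $W_-$. These direction spaces intersect in $0$, so $\mathbb R^n=W_+\oplus W_-$. The involution $D_v$ equal to $\pm1$ on $W_\pm$ agrees with the linear part of $f$ on every proper face through $v$.

We claim that $D_v$ does not depend on $v$. If $n\ge3$, adjacent vertices lie on two common facets, whose directions span $\mathbb R^n$. The vertex graph is connected, so the claim follows.

If $n=2$, edges two apart have the same sign, so the signs are constant or alternate. The constant case is clear. In the alternating case, corresponding exterior angles of $P$ and $P'$ add up to $\pi$.

* If $P$ is bounded, it therefore has four vertices. Its edge vectors satisfy $\sum u_i=\sum(-1)^iu_i=0$, so it is a parallelogram.
* If $P$ is unbounded, the exterior angles of each polygon sum to at most $\pi$. So $P$ has one vertex, or it has two vertices and parallel unbounded edges.

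The claim holds in each case.

Now $f-D_v$ is constant on each facet, hence on the connected set $\partial P$. The remaining assertions hold because each polyhedron is the convex hull of its boundary. ∎

**Proposition 7.** *A homeomorphism $\varphi:\sigma^\circ\to\sigma'^\circ$ satisfying (2) is affine.*

*Proof.* Let $V_w(r)$ be the real span of $L_w(r)$. For $c\ge0$ and $V=V_w(c)$, define the *leaf*
$$\Sigma(w,c)=\{u\in w+V^\perp:\ u(a)>c\text{ for all }a\in A\setminus V\}\subset\sigma^\circ .$$
It is open and convex in $w+V^\perp$.

The leaf is the connected component of $w$ in
$$Y=\{u\in\sigma^\circ:V_u(r)=V_w(r)\text{ for all }r\le c\}.$$
Indeed, for $u\in Y$ the restriction $u|_V$ takes the values $r_1(w),\dots,r_{\dim V}(w)$ on some basis of $V$ chosen from $A$. So only finitely many restrictions occur. The subset of $Y$ where $u|_V=w|_V$ is exactly $\Sigma(w,c)$.

By (2), $\varphi$ therefore maps $\Sigma(w,c)$ onto the parallel leaf $\Sigma'(\varphi(w),c)$. We prove by induction on $n$ that $\varphi$ is affine on every leaf of dimension $n$. This suffices, since $\sigma^\circ=\Sigma(w,0)$.

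The case $n=0$ is trivial. Let $n=1$. By Lemma 3, $\varphi$ is given piecewise on the leaf by elements of $GL(N)$. These preserve the rational line $V^\perp$, so they act on it by $\pm1$. Injectivity forces a single sign.

Let $n\ge2$, $\Sigma=\Sigma(w,c_0)$ and $V=V_w(c_0)$. On $w+V^\perp$ consider the concave function
$$\mu(u)=\min_{a\in A\setminus V}u(a).$$
It equals $r_{\dim V+1}$ on $\Sigma$, so $\mu'\circ\varphi=\mu$ there.

For $c_0<c<\sup\mu$, the set $P_c=\{\mu\ge c\}\subset\Sigma$ is an $n$-dimensional polyhedron with boundary $\{\mu=c\}$. It contains no line, since $A$ spans $M_{\mathbb R}$. Moreover $\varphi(P_c)=P'_c$.

The relative interiors of the proper faces of $P_c$ are the leaves $\Sigma(u,c)$ with $u\in\partial P_c$. By induction, the case $n=1$ and Lemma 6, $\varphi$ agrees on $\partial P_c$ with an affine map $\Phi_c$. We must show that $\Phi_c$ does not depend on $c$.

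*The linear part is constant.* Fix $c_1$, an interior point of $P_{c_1}$, and rays from it through $n+1$ affinely independent points of $\partial P_{c_1}$. For $c$ near $c_1$, these rays meet $\partial P_c$ in points that vary continuously with $c$. So $\Phi_c$ is continuous in $c$.

Only finitely many edge directions are possible, so the linear part of $\Phi_c$ takes finitely many values. It is therefore a constant involution $D$. Thus
$$\varphi(u)=\Phi(u)+t(\mu(u))\qquad(c_0<\mu(u)<\sup\mu),$$
where $\Phi$ is affine with linear part $D$, and $t$ is continuous with values in $V^\perp$.

*The translation part is constant.* Two distinct nonconstant affine functions have the same $c$-level set for at most one $c$. Exclude the finitely many values of $c$ that arise in this way from the functions defining $\mu$ or $\mu'$.

Take a remaining $c$ and a point $u_0$ in the relative interior of a facet of $P_c$. All $a\in A\setminus V$ with $u_0(a)=c$ define the same affine function $u\mapsto u(b)$, which equals $\mu$ near $u_0$. Choose $b'$ similarly at $\varphi(u_0)$.

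The classes $\bar b,\bar b'\in M_{\mathbb R}/V$ both generate the image of $L_{u_0}(c)=L'_{\varphi(u_0)}(c)$. So $\bar b'=\pm\bar b$. The involution $D$ preserves $\ker\bar b$, so $\bar b'\circ D=\pm\bar b$. The sign is $+$ because $\Phi_c(P_c)=P'_c$.

Near $u_0$, the identity $\mu'\circ\varphi=\mu$ now shows that
$$t(\mu(u))(b')=u(b)-\Phi(u)(b')$$
is constant. The facet normals $\bar b'$ span the dual of $V^\perp$, so $t$ is constant near $c$. By continuity, $t$ is constant.

Hence $\varphi$ is affine on a dense subset of $\Sigma$, and so on $\Sigma$. ∎

Propositions 5 and 7, with Lemma 3, prove (c)⇒(a). This completes the proof of Theorem B.

## 5. Proof of Theorem C

Let $d=2$, and let $h:(X,0)\to(X',0)$ be any bi-Lipschitz homeomorphism. We construct a linear map $\varphi$ satisfying the hypotheses of Lemma 3.

### 5.1. The arc of weights

The set $S=\{w\in\sigma^\circ:\min_Aw=1\}$ is a polygonal line with at least one vertex. Its two unbounded edges are directed by the primitive ray generators $\rho_1,\rho_2$ of $\sigma$.

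Let $\bar S\subset[1,\infty]^A$ be the space of additive maps $w:\Gamma\to[0,\infty]$ with $\min_Aw=1$. Such a map is finite exactly on a nonzero face of $\Gamma$. So $\bar S=S\cup\{\infty_1,\infty_2\}$ is a compact arc. We count $\infty_i$ as a point of the $i$-th unbounded edge.

Define $L_w(r)$ for $w\in\bar S$ by the same formula as before. Put $q=r_2$ on $S$ and $q(\infty_i)=\infty$. The function $q$ is continuous, and equals $1$ exactly at the vertices.

Each edge lies on a line $w(a)=1$ for a unique $a\in A$, its *leading exponent*. On that edge,
$$q(w)=\min\{w(b):b\in A\setminus\mathbb Ra\}.$$

* On the $i$-th unbounded edge, $\rho_i(a)=0$, and $q$ increases strictly from $1$ to $\infty$.
* For a bounded edge, $a$ is interior to $\sigma^\vee$. So $\{x\in X:x^a\ne0\}=T$.

Each $x\in X$ with $0<\|x\|<1$ can be written as $\tau s^w$ with $(\tau,s,w)\in K\times(0,1)\times\bar S$, and $\tau s^w$ is continuous in $(\tau,s,w)$. Here $s=\|x\|$, and $w=\operatorname{Log}x$ is given by $w(a)=\log|x^a|/\log\|x\|$. The map $\operatorname{Log}$ is continuous.

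We work with sequences indexed by $k$. Limits are taken along $\omega$, and statements about terms are meant for $\omega$-almost all $k$. The *order* of a sequence $t_k\ge0$ is
$$\operatorname{ord}t=\lim\nolimits_\omega(-\log t_k)/k.$$
The order of a sequence of paths, loops or homotopies is the order of the diameters of their images.

Let $\mathcal X$ be the set of sequences $x$ in $X$ with $\operatorname{ord}\|x\|=1$. Put
$$\operatorname{trop}x=\lim\nolimits_\omega\operatorname{Log}x_k\in\bar S,\qquad\text{so that}\quad(\operatorname{trop}x)(a)=\operatorname{ord}|x^a|.$$
Every $w\in\bar S$ occurs, for $x_k=e^{-kw}$. The map $h$ induces a bijection $\mathcal X\to\mathcal X'$ and preserves orders of distances and diameters.

### 5.2. Two metric invariants

For $w\in\bar S$ and $r\ge1$, let $\theta(w,r)$ be the cardinality of the torsion subgroup of $M/L_w(r)$. Let $p(w)=q(w)$ on the bounded edges and $p(w)=1$ elsewhere. Put
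$$I(w)=(p(w),\theta(w,\cdot))\in\mathbb R\times L^1([1,\infty),e^{-r}dr).$$
The map $I$ is continuous, by dominated convergence. The value $I(w)$ determines $\theta(w,r)$ for every $r$, by right continuity.

**Lemma 8.** *For all $x\in\mathcal X$, we have $I'(\operatorname{trop}h(x))=I(\operatorname{trop}x)$.*

The proof adapts the counting of components in small balls from [NP], and the use of small noncontractible loops as in [BNP].

*Proof.* Put $w=\operatorname{trop}x$.

*The invariant $\theta$.* Consider sequences $y$ in $T$ with $\operatorname{ord}\|y-x\|>r$. Call two of them equivalent if they are joined by paths in $T$ of order $>r$. We claim that there are exactly $\theta(w,r)$ classes.

After moving $x_k$ by at most $e^{-k^2}$, we may assume that $x_k\in T$. Put $L=L_w(r)$ and $\tilde L=M\cap\mathbb QL$. If $w(a)\le r$, then $(y/x)^a\to1$. So $y/x$ converges on $\tilde L$ to a character $\chi_y$ of the finite group $\tilde L/L$.

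The convergence $(y/x)^a\to1$ is uniform along paths of order $>r$. By connectedness, equivalent sequences have the same character. Every character of $\tilde L/L$ occurs: extend it to $\tau\in K$ and take $y=\tau x$.

Suppose that $\chi_y=\chi_z$. Since $\tilde L$ is a direct summand of $M$, we can write $z=ye^{\ell}$, with $\ell_k\in\operatorname{Hom}(M,\mathbb C)$ tending to $0$ on $\tilde L$. Consider the paths $ye^{s\ell}$, $0\le s\le1$.

* If $w(a)\le r$, the $a$-coordinate stays within $2|z^a-y^a|$ of $y^a$.
* If $w(a)>r$, its modulus is at most $\max(|y^a|,|z^a|)$.

So these paths have order $>r$. This proves the claim.

Near $0$, the closed set $Z=h^{-1}(X'\setminus T')$ has Hausdorff dimension $2$. It is therefore nowhere dense in the $4$-manifold $T$, and it disconnects no connected open subset of $T$. So the classes can be computed using only points and paths in $T\setminus Z$. The map $h$ sends this set onto the analogous subset of $T'$. Hence it preserves the number of classes.

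*The invariant $p$.* Call a sequence of loops in $X$ through $x$ *essential* if it has no free null-homotopy of order $>1$. We show that
$$p(w)=\sup\big(\{1\}\cup\{\operatorname{ord}\gamma:\gamma\text{ essential}\}\big). \tag{5}$$
The right side is clearly preserved by $h$.

First let $w\in S$ and $\operatorname{ord}\gamma>q(w)$. Take independent $a,b\in A$ with $w(a),w(b)\le q(w)$. For $z$ on $\gamma$, the quantities $|z^a/x^a-1|$ and $|z^b/x^b-1|$ are bounded by a sequence of positive order. In particular, $\gamma$ lies in $T$.

The map $z\mapsto(z^a,z^b)$ is a covering $T\to(\mathbb C^*)^2$. So $\gamma=xe^\ell$, where $\ell$ is a sequence of loops through $0$ in $\operatorname{Hom}(M,\mathbb C)$ of positive order. The homotopy $xe^{s\ell}$ has order $>1$, so $\gamma$ is not essential. This proves (5) at the vertices, and bounds its right side by $q(w)$ on the bounded edges.

Next let $w$ be interior to a bounded edge with leading exponent $a$. The orbit of $x$ under the circle subgroup of $K$ on which $\tau^a=1$ has order $q(w)$. It is not contractible in $T$. Any homotopy of order $>1$ through $x$ stays in $\{z^a\ne0\}=T$. So this orbit is essential, and (5) holds.

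Finally let $w$ be a non-vertex point of the $i$-th unbounded edge, with leading exponent $a$, and let $\operatorname{ord}\gamma>1$. Along $\gamma$, all coordinates $z^b$ with $\rho_i(b)>0$ are bounded by a sequence of order $>1$. So the maps
$$z\mapsto(s^{\rho_i(b)}z^b)_{b\in A},\qquad0\le s\le1,$$
give a homotopy of order $>1$ from $\gamma$ to a loop in a one-dimensional $T$-orbit. On that orbit, $z\mapsto z^a$ is a covering of $\mathbb C^*$, and the loop contracts as in the first case. So both sides of (5) equal $1$. ∎

Let $R_i=[w_i,\infty_i]$ be the largest interval of the $i$-th unbounded edge that contains $\infty_i$ and on which $I$ is constant. It may be a single point. Put $S_0=[w_1,w_2]$. This interval contains all the vertices. Let $\pi:\bar S\to S_0$ be the retraction collapsing $R_i$ to $w_i$, so that $I\circ\pi=I$.

**Lemma 9.** *The map $I$ has finite fibres on $S_0$.*

*Proof.* Cut $S$ at the finitely many points where two elements of $A$ take the same value, and let $J$ be one of the open pieces. It suffices to show that either $I$ is injective on $J$, or $J\subset R_1\cup R_2$.

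If $J$ lies on a bounded edge, then $p=q$ is affine and nonconstant on $J$, hence injective.

Let $J$ lie on the unbounded edge with direction $\rho=\rho_i$, and suppose that $I$ is not injective on $J$. The ordering of $A$ by $w$ is constant on $J$. So the jumps are $w(b_1)<\dots<w(b_l)$ for fixed $b_j\in A$, and $L_w(r)=\mathbb Z\{b_j:w(b_j)\le r\}$.

Two points of $J$ have the same step function $\theta$. So every $b_j$ at which $\theta$ changes satisfies $\rho(b_j)=0$. Let $b$ be the first $b_j$ with $\rho(b_j)>0$. The rank becomes $2$ at $w(b)=q(w)$, and every later jump lowers $\theta$. Hence $b$ is the only $b_j$ outside $\rho^\perp$. Since the $b_j$ generate $M$, we get $\rho(b)=1$.

Fix $w\in J$, and put $L^0(r)=\mathbb Z\{a\in A\cap\rho^\perp:w(a)\le r\}$. For $0\le s\le\infty$,
$$L_{w+s\rho}(r)=\begin{cases}L^0(r),&r<w(b)+s,\\ L^0(r)\oplus\mathbb Zb,&r\ge w(b)+s.\end{cases}$$
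The first case holds because every $a\in A\setminus\rho^\perp$ has $w(a)\ge w(b)$ and $\rho(a)\ge1$. The second holds because $L_{w+s\rho}(r)\subset L_w(r)\subset L^0(r)+\mathbb Zb$.

In both cases $\theta(w+s\rho,r)=[M\cap\rho^\perp:L^0(r)]$, which does not depend on $s$. So $w\in R_i$. ∎

### 5.3. A homeomorphism of arcs

**Proposition 10.** *There is a homeomorphism $\varphi:\bar S\to\bar S'$ such that $I'\circ\varphi=I$, $q'\circ\varphi=q$, and*
$$\varphi(\pi\operatorname{trop}x)=\pi'\operatorname{trop}h(x)\qquad(x\in\mathcal X). \tag{6}$$

*Proof.* We first show that for $x,y\in\mathcal X$,
$$I'\big([\operatorname{trop}h(x),\operatorname{trop}h(y)]\big)\subset I\big([\operatorname{trop}x,\operatorname{trop}y]\big). \tag{7}$$
Using the parametrization $\tau s^w$, join $x_k$ to $y_k$ by a path along which both the norm and $\operatorname{Log}$ stay between their endpoint values. The image of this path under $\operatorname{Log}\circ h$ is an interval.

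So each $w'$ between $\operatorname{trop}h(x)$ and $\operatorname{trop}h(y)$ equals $\operatorname{trop}h(z)$ for some sequence $z$ on these paths. This $z$ lies in $\mathcal X$, and $\operatorname{trop}z$ lies between $\operatorname{trop}x$ and $\operatorname{trop}y$. Lemma 8 gives (7).

*Definition on $S_0$.* By Lemma 9, $\pi'$ is constant on any interval on which $I'$ is constant. So by (7), formula (6) defines a map $\varphi:S_0\to S'_0$. It preserves $I$, and $h^{-1}$ defines its inverse.

Suppose that $u_j\to w$ in $S_0$ and $\varphi(u_j)\to w'$. By (7) and the continuity of $I$, the map $I'$ is constant between $w'$ and $\varphi(w)$. So $w'=\varphi(w)$. By compactness, $\varphi:S_0\to S_0'$ is a homeomorphism.

*Preservation of $q$.* If $S_0$ is a point, then $S_0$ and $S'_0$ are vertices and $q=q'=1$ there. Assume otherwise. We use the following fact:
$$\operatorname{trop}y\ne\operatorname{trop}x\ \Longrightarrow\ \operatorname{ord}\|x-y\|\le q(\operatorname{trop}x). \tag{8}$$
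Indeed, if the order were larger, the two weights would take the same finite values on two independent elements of $A$.

Let $u\neq w$ be interior points of $S_0$ on the same edge of $S$. Put $x_k=e^{-kw}$ and $y_k=e^{-ku}$. Their coordinates agree on multiples of the leading exponent, so
$$\operatorname{ord}\|x-y\|\ge\min(q(w),q(u)).$$
The points $\varphi(w)$ and $\varphi(u)$ are distinct and interior to $S'_0$. By (6), they equal $\operatorname{trop}h(x)$ and $\operatorname{trop}h(y)$. Applying (8) in $X'$ gives $\min(q(w),q(u))\le q'(\varphi(w))$.

Letting $u\to w$ and using continuity, we get $q\le q'\circ\varphi$ on $S_0$. Symmetry gives equality.

*Extension to $\bar S$.* Number the ends so that $\varphi(w_i)=w'_i$. The functions $q$ and $q'$ map $R_i$ and $R'_i$ homeomorphically onto the same interval $[q(w_i),\infty]$. Extend $\varphi$ over $R_i$ by requiring $q'\circ\varphi=q$. This preserves $I$, which is constant on $R_i$ and on $R'_i$. ∎

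In particular, $\varphi$ maps $S$ onto $S'$ and vertices onto vertices. Extend it homogeneously to a homeomorphism $\sigma^\circ\to\sigma'^\circ$. The extension preserves $r_1$ and $r_2$.

It also preserves jumps. Indeed, a strict inclusion of subgroups of $M$ changes either the rank or the cardinality of the torsion of the quotient.

By Lemma 3, $\sigma^\circ$ is therefore divided into finitely many sectors, on each of which $\varphi$ agrees with a lattice isomorphism. It remains to show that these isomorphisms coincide.

### 5.4. Tangent cones

**Lemma 11.** *Let $v$ be a vertex of $S$, and let $a_\pm$ be the leading exponents of the two adjacent edges. Define $a'_\pm$ in the same way at $\varphi(v)$. Then $|\det(a_-,a_+)|=|\det(a'_-,a'_+)|$.*

We use Sampaio's rescaling construction [S]. As in [FFS], we read degrees from the topology of the tangent cone.

*Proof.* Let $\mathcal C\subset\mathbb C^A$ be the set of limits $\lim_\omega e^kx_k$, where $x_k\in X$ and $e^kx_k$ is bounded. The rule
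$$dh\big(\lim\nolimits_\omega e^kx_k\big)=\lim\nolimits_\omega e^kh(x_k)$$
defines a bi-Lipschitz bijection $\mathcal C\to\mathcal C'$ fixing $0$.

The set $A_v=\{a\in A:v(a)=1\}$ lies on the segment $[a_-,a_+]$. Let $\mathcal C_v\subset\mathbb C^{A_v}\subset\mathbb C^A$ be the toric surface of $\mathbb NA_v$. It is the union of its open torus $O_v$ and the two coordinate axes indexed by $a_\pm$.

We have $\mathcal C=\bigcup_v\mathcal C_v$. The inclusion $\supset$ follows by taking $x_k=\xi e^{-kw}$ with $\xi\in T$ and $w\in S$. Conversely, let $z=\lim_\omega e^kx_k\ne0$ and $w=\operatorname{trop}x$. Then $z_a=0$ unless $w(a)=1$.

* If $w$ is not a vertex, then $z$ lies on the axis of a leading exponent.
* If $w=v$ is a vertex, then $(e^kx_k^a)_{a\in A_v}\in O_v$, so $z\in\mathcal C_v$.

The same argument shows that $z\in O_v$ forces $\operatorname{trop}x=v$.

By (6), $dh(O_v)$ is therefore contained in the union of $O'_{\varphi(v)}$ and the axes. The axes are nowhere dense in $\mathcal C'$, while $O_v$ is open in $\mathcal C$ and dense in $\mathcal C_v$. Hence $dh(\mathcal C_v)\subset\mathcal C'_{\varphi(v)}$. Symmetry gives equality.

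In a suitable basis of $L_v(1)=\mathbb ZA_v$, we have $a_-=(1,0)$ and $a_+=(1,\delta)$ with $\delta\ge1$. The normalization of $\mathcal C_v$ is the cone over the rational normal curve of degree $\delta$. This cone is the quotient of $\mathbb C^2$ by the scalar action of the $\delta$-th roots of unity.

Since $a_\pm$ are primitive in $L_v(1)$, the normalization map is bijective on each orbit. It is thus a homeomorphism, and $\pi_1(\mathcal C_v\setminus\{0\})=\mathbb Z/\delta$. So $\delta=\delta'$.

Finally, $|\det(a_-,a_+)|=\delta\,\theta(v,1)$, and $\theta(v,1)=\theta'(\varphi(v),1)$. ∎

### 5.5. End of the proof

Let $v\in S$ lie on a ray separating two sectors, on which $\varphi$ equals $G_-$ and $G_+$. Let $a_\pm$ be the leading exponents immediately on the two sides of $v$. Let $a'_\pm$ be those on the corresponding sides of $\varphi(v)$. Then
$$|\det(a_-,a_+)|=|\det(a'_-,a'_+)|. \tag{9}$$
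If $v$ is a vertex, this is Lemma 11. Otherwise both sides vanish.

Let $\eta\in M$ be the primitive vector with $v(\eta)=0$ and $w(\eta)<0$ for $w$ on the $+$ side. Define $\eta'$ in the same way at $\varphi(v)$.

The lattice isomorphisms $G_\pm$ send $v$ to $\varphi(v)$ and respect the sides, so $G_\pm^*\eta'=\eta$. Since $\varphi$ preserves $r_1$, we also have $G_\pm^*a'_\pm=a_\pm$.

Write $a_+-a_-=\ell\eta$ and $a'_+-a'_-=\ell'\eta'$. Both $\ell$ and $\ell'$ are nonnegative, by the choice of signs. Applying $G_-^*$ shows that
$$|\det(a_-,\eta)|=|\det(a'_-,\eta')|\ne0.$$
So (9) gives $\ell=\ell'$. Therefore
$$G_-^*a'_+=a_-+\ell\eta=a_+=G_+^*a'_+ .$$
The maps $G_\pm^*$ agree on the independent vectors $a'_+$ and $\eta'$, so $G_-=G_+$.

Thus $\varphi$ is linear, and Lemma 3 gives $\Gamma^s\cong\Gamma'^s$. This proves (e)⇒(a) and completes the proof of Theorem C. ∎
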